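\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\stopproof{\hfill$\spadesuit$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\edge}[1]{\stackrel{#1}{\longleftrightarrow}}

\title{Outer Billiards on Kites and\\ Pairs of Domino Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

R. E. Schwartz proved that outer billiards on every irrational kite has unbounded orbits, and in fact uncountably many that alternate forever between long trips away from the kite and close approaches to a vertex. This paper gives a short proof of that theorem, and of the dichotomy and density theorems that accompany it. We reduce the dynamics to two explicit involutions of a half-line, and then draw the orbits of these involutions by laying one domino tiling over another. The proof needs no computer. Its only outside ingredients are the minimality of irrational rotations and the Jordan Curve Theorem.

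\section{Introduction}

\subsection{History of the Problem}

Let $K$ be a convex polygon. The {\it outer billiards map\/} $\psi$ rotates a point $p$ outside $K$ by $180$ degrees about a vertex $v$ of $K$. The vertex is chosen so that the ray from $p$ through $v$ meets $K$ only at $v$ and has $K$ on its right. There is a similar definition for other convex shapes. By an {\it orbit\/} we mean a sequence $\{\psi^n(p)\}$ that is defined for all $n\in\Z$.

The Moser-Neumann question [{\bf N}], [{\bf M}] asks whether an outer billiards orbit can be unbounded. These are the results closest to our subject.

\begin{itemize}
\item Vivaldi and Shaidenko [{\bf VS}], Kolodziej [{\bf Ko}], and Gutkin and Simanyi [{\bf GS}] found a large class of polygons for which all orbits are bounded. It contains every polygon with rational vertices.
\item Schwartz gave the first unbounded orbit, for the Penrose kite [{\bf S1}]. He then treated all irrational kites in the monograph [{\bf S2}].
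\item Dolgopyat and Fayad [{\bf DF}] found unbounded orbits for the half-disk.
\item Schwartz later developed a second approach to kites, through his plaid model [{\bf S3}], [{\bf S4}], [{\bf S5}].
\end{itemize}

\subsection{The Basic Results}

Fix an irrational number $A\in(0,1)$, and let $K$ be the kite with vertices
$$(0,-1),\qquad(-1,0),\qquad(0,1),\qquad(A,0).$$
Up to affine maps, these are all the irrational kites. The set $\R\times\Z_{\rm odd}$ is invariant under $\psi$, and the orbits in it are called {\it special}. An orbit is {\it erratic\/} if its forward and backward halves are both unbounded and both accumulate at a vertex of $K$. A {\it trimmed Cantor set\/} is a Cantor set with countably many points removed.

We prove Theorems 1.1--1.3 of [{\bf S2}], for every irrational $A$.

\begin{theorem}[Erratic Orbits]
There is a trimmed Cantor set in $\R\times\Z_{\rm odd}$ all of whose points have erratic orbits.
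\end{theorem}

\begin{theorem}[Dichotomy]
A special orbit that is not periodic is unbounded both forwards and backwards.
\end{theorem}

\begin{theorem}[Density]
The periodic points of $\psi$ in $\R\times\Z_{\rm odd}$ form an open and dense subset of $\R\times\Z_{\rm odd}$.
\end{theorem}

The second half of [{\bf S2}] goes on to a finer description of the unbounded orbits, the Comet Theorem. We do not reprove that result.

\subsection{Two Involutions}

Set
$$P=1+A,\qquad G=\Z+\Z A.$$
Call a real number $u$ {\it generic\/} if $2u\notin G$. All but countably many numbers are generic, and the maps $u\mapsto g\pm u$ with $g\in G$ preserve genericity.

Cut the positive half-line into the {\it blocks\/} $B_k=(kP,(k+1)P)$, for $k=0,1,2,\dots$. Given $x\notin P\Z$, let $[x]_k$ be the point of $B_k$ congruent to $x$ mod $P$. On the positive generic numbers define
\begin{equation}
\alpha(s)=s+(-1)^{\lfloor s\rfloor};\qquad
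\beta(s)=[2k+1-s]_k\ \ \mbox{for } s\in B_k;\qquad
T=\beta\circ\alpha.
\end{equation}
The involution $\alpha$ swaps the halves of each interval $(2m,2m+2)$. The involution $\beta$ acts as a reflection on each block, viewed as a circle.

We will see that $T$ is a return map for outer billiards. Its orbits can be drawn as disjoint paths in the square grid. A mirror symmetry stops these paths from crossing certain vertical segments, and the invariance of the intervals $(0,2m)$ under $\alpha$ stops them from crossing certain horizontal segments. From these barriers we build large rectangles with just two openings. A path that enters by one opening has to leave by the other, and this produces the returns to the kite vertex.

\subsection{Comparison with Earlier Proofs}

The proof in [{\bf S2}] occupies Parts I--IV of that monograph. It encodes the return map by a four-dimensional polytope partition (the Master Picture Theorem), derives the Embedding and Hexagrid Theorems with computer assistance, and reaches irrational parameters through results that copy orbits from one rational kite to another. In the second approach, [{\bf S3}] finds unbounded orbits of the plaid model by hand, again using a polytope exchange and copying results. The link to outer billiards is the Quasi-Isomorphism Theorem [{\bf S4}], whose proof is computer-assisted and relies on the Master Picture Theorem. Our proof uses none of these results, and it works with a single irrational kite throughout.

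It does borrow several ideas. Return maps like ours go back to [{\bf Ko}], [{\bf GS}], and the Pinwheel Lemma of [{\bf S2}]. The plan of drawing orbits as disjoint lattice paths and confining them by walls, doors, and rooms is Schwartz's, as are these names. The plaid model also lives on the square grid, and also has horizontal and vertical lines that are seldom crossed. The binary construction in \S\ref{erratic} and the parity argument in \S\ref{density} are adapted from \S5.1 and \S2.8 of [{\bf S2}]. Superimposing two domino tilings is the familiar double-dimer construction; see [{\bf Ke}]. What is new here, as far as we know, is the factorization $T=\beta\circ\alpha$, the domino picture it leads to, and the direct construction of walls and rooms in that picture.

\subsection{Organization of the Paper}

In \S2 we identify $T$ as a return map. In \S3 we define the domino graph and find its walls. In \S4 we build the rooms. In \S5 we deduce the three basic results. The kite appears only in \S2, so the reader can take the Return Lemma on trust and begin with \S3.

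\section{The Return Lemma}

\subsection{The Main Result}

Call a point $(2u,y)\in\R\times\Z_{\rm odd}$ {\it generic\/} if $u$ is generic. For generic $s>0$ put $m=\lfloor s/2\rfloor$ and
\begin{equation}
z(s)=\begin{cases}(2m-2s,\ 2m+1)&\mbox{if } s<2m+1,\\ (2s-2m-2,\ -2m-1)&\mbox{if } s>2m+1.\end{cases}
\end{equation}
The map $z$ is injective, and $z(s)=(-2s,1)$ for $0<s<1$.

\begin{lemma}[Return]
Every generic point has an orbit, and this orbit contains a point $z(s)$. For each generic $s>0$, the forward orbit of $z(s)$ reaches $z(Ts)$ after at least $1$ and at most $12(s+1)$ steps. Every point $(x,y)$ visited on the way satisfies $|x|+|y|>s-4$.
\end{lemma}

We call this piece of orbit, without its last point, the {\it passage\/} of $s$. The orbit of $z(s)$ is the concatenation of the passages of $T^is$ for $i\in\Z$. In particular, $z(s)$ is periodic under $\psi$ if and only if $s$ is periodic under $T$.

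\subsection{Folding the Plane}

Fold the plane along the $x$-axis, and write $(u,k)$ for the common image of the points $(2u,\pm(2k+1))$. Here $k\geq0$, and we read $(u,-1)$ as $(u,0)$.

List the sides of $K$ clockwise, starting at the bottom vertex. They are visible from the generic point $(2u,2k+1)$ under the respective conditions
$$u<-k-1,\qquad u<k,\qquad u>-Ak,\qquad u>A(k+1).$$
The two tangent rays touch $K$ at the ends of the visible part of its boundary. Rotating about these two vertices and folding, we get
$$\lambda(u,k)=\begin{cases}(-u,\,k+1)&\mbox{if } u<-k-1,\\ (-1-u,\,k)&\mbox{if } -k-1<u<k,\\ (-u,\,k-1)&\mbox{if } u>k,\end{cases}$$
$$\rho(u,k)=\begin{cases}(-u,\,k-1)&\mbox{if } u<-Ak,\\ (A-u,\,k)&\mbox{if } -Ak<u<A(k+1),\\ (-u,\,k+1)&\mbox{if } u>A(k+1).\end{cases}$$
At a point above the $x$-axis, $\psi$ folds to $\rho$ and $\psi^{-1}$ folds to $\lambda$. Below the axis the roles are reversed. The formulas preserve genericity and their breakpoints lie in $G$, so every generic point has an orbit.

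For a generic folded point $v$, the three points $v$, $\lambda(v)$, $\rho(v)$ are distinct. So the folded orbits make up a graph in which every vertex has exactly two neighbors, and an orbit travels along this graph without ever turning back.

Put
$$L(s,k)=(k-s,\,k),\qquad R(s,k)=(s-k-1,\,k)=L(2k+1-s,\,k).$$
Substitution gives the following edges. In each case the indicated map swaps the two ends.
\begin{align}
L(s,k)&\edge{\lambda}R(s,k)&&\mbox{if } 0<s<2k+1;\label{e1}\\
R(s,k)&\edge{\rho}L(s,k+1)&&\mbox{if } s>(k+1)P;\label{e2}\\
R(s,k)&\edge{\rho}L(s-P,k)&&\mbox{if } 2k+1-kP<s<(k+1)P.\label{e3}
\end{align}
Let $e(s)$ be the folded image of $z(s)$. With $m=\lfloor s/2\rfloor$, it equals $L(s,m)$ if $s<2m+1$ and $R(s,m)$ if $s>2m+1$. We will follow the graph from $e(s)$ in both directions.

\subsection{Dips}

Let $2m<s<2m+1$ and $t=s-m$. Then $e(s)=(-t,m)$ and $e(s+1)=(t,m)$. For $0\leq k\leq m$ we have $t>k$, so
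$$\rho(-t,k)=(t,k-1),\qquad \lambda(t,k)=(-t,k-1).$$
Descending in this way from $e(s)$ and $e(s+1)$, we arrive at the two adjacent vertices $(\pm t,0)$. The result is a path of length $2m+1$ through all the vertices $(\pm t,k)$ with $0\leq k\leq m$. We call it a {\it dip}.

The dip leaves $e(s)$ by $\rho$ and leaves $e(s+1)$ by $\lambda$. Now $z(s)$ lies above the $x$-axis and $z(s+1)$ lies below it. So the following holds for every generic $s>0$.

\medskip
\noindent
$(*)$ {\it A dip joins $e(s)$ to $e(\alpha s)$. Of the two points that fold to $e(s)$, the one whose forward orbit starts along this dip is $z(s)$.}

\subsection{Arches}

Let $s\in B_k$ and $m=\lfloor s/2\rfloor$. Since $P<2$, we have $m\leq k$. The {\it leg\/} of $s$ is the path
$$L(s,m)\edge{\lambda}R(s,m)\edge{\rho}L(s,m+1)\edge{\lambda}\cdots\edge{\rho}L(s,k)\edge{\lambda}R(s,k),$$
with the first step omitted if $s>2m+1$. It starts at $e(s)$, and its steps are instances of (\ref{e1}) and (\ref{e2}).

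Let $s'=\beta s$ and write $s+s'=2k+1+dP$ with $d\in\Z$. Since $s,s'\in B_k$, we have $-1<dP<(2k+2)P$. Hence $0\leq d\leq 2k+1$.

If $d=0$, then $s,s'<2k+1$. The legs of $s$ and $s'$ end with the same $\lambda$-edge, taken in opposite directions, and we overlap them along this edge.

If $d\geq1$, we connect the two legs by the {\it bridge}
$$R(s,k)\edge{\rho}L(s-P,k)\edge{\lambda}R(s-P,k)\edge{\rho}\cdots\edge{\rho}L(s-dP,k)=R(s',k).$$
To check these steps, let $x=s-jP$ with $0\leq j<d$. Then $x<(k+1)P$ and
$$2k+1-x=s'-(d-j)P<kP,$$
so (\ref{e3}) applies to $x$. If also $j\geq1$, then $0<2k+1-kP<x<kP<2k+1$, so (\ref{e1}) applies as well.

In both cases we get a walk from $e(s)$ to $e(\beta s)$, of length at most $8k+3$, which we call an {\it arch}. It alternates between $\lambda$ and $\rho$, so it never turns back. It leaves $e(s)$ by $\lambda$ if $s<2m+1$ and by $\rho$ otherwise. Thus it uses the edge at $e(s)$ that the dip does not use. The same holds at $e(\beta s)$.

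\subsection{The End of the Proof}

The folded forward orbit of $z(s)$ follows a dip to $e(\alpha s)$, follows an arch to $e(Ts)$, and is then about to enter a dip. By $(*)$, the orbit has reached $z(Ts)$.

Let $m=\lfloor s/2\rfloor$ and $\alpha s\in B_k$. Then $k<s+1$ and $s<2k+3$. The number of steps is at most $(2m+1)+(8k+3)\leq12(s+1)$. A point $(x,y)$ that folds to $(u,i)$ has $|x|+|y|=2(|u|+i)+1$. On the dip this exceeds $2m+1>s-1$. On the arch we have $|u|+i\geq k-1$, so $|x|+|y|\geq2k-1>s-4$.

Finally, we check that every generic vertex $(u,k)$ lies on a dip or an arch. If $|u|>k$, it lies on a dip. If $|u|<k$, there are three cases.
\begin{itemize}
\item If $u<-Ak$, the vertex is $L(s,k)$ with $kP<s<2k$. It lies on the leg of $s$.
\item If $u>A(k+1)$, the vertex is $R(s,k)$ with $(k+1)P<s<2k+1$. It lies on the leg of $s$.
\item Otherwise the vertex is $R(x,k)$ with $2k+1-kP<x<(k+1)P$. Let $s=[x]_k=x+jP$, so that $j\geq0$. The inequality
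$\beta s=2k+1-x+(d-j)P>kP$ forces $j<d$. So the vertex lies on the bridge of $s$.
\end{itemize}
Hence every generic orbit runs through a dip. By $(*)$, it enters the dip at some point $z(s)$. This proves the Return Lemma.

\section{The Domino Graph}

\subsection{The Construction}

Fix a generic number $\theta$. Give each lattice point $(j,k)$ with $k\geq0$ two labels:
\begin{equation}
{\rm red}(j,k)=[k+j+\theta]_k,\qquad {\rm blue}(j,k)=[k+1-j-\theta]_k.
\end{equation}
The involution $\beta$ swaps the two labels of a point. Since $P$ is irrational, no label occurs twice in the same color. Any given generic $s\in B_k$ occurs as a label if we take $\theta=s-k$.

Let $s={\rm red}(j,k)$ and $\alpha s=s\pm1$. Since $P>1$, the number $\alpha s$ lies in $B_k$ or $B_{k\pm1}$. Accordingly it is the red label of $(j\pm1,k)$ or of $(j,k\pm1)$. We join $(j,k)$ to this neighbor by a red edge. Likewise, if $s={\rm blue}(j,k)$, then $\alpha s=s\pm1$ is the blue label of $(j\mp1,k)$ or of $(j,k\pm1)$, and we join $(j,k)$ to this neighbor by a blue edge. The {\it labels of an edge\/} are the labels of its endpoints in its own color.

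The edges of each color pair off the lattice points, so they describe a domino tiling of a half-plane. We call the union of all the edges the {\it domino graph\/} $\Gamma_\theta$. Each component is a doubled edge, an embedded polygon, or an embedded bi-infinite path. The colors alternate along it.

\begin{lemma}[Tracking]
Let $s$ be a label of the vertex $v_0$. Let $\{v_i\}_{i\in\Z}$ be the walk along the component of $v_0$ that leaves $v_0$ by the edge of the same color as this label. Then the labels of $v_i$ are $T^is$ and $\beta T^is$. The component is finite if and only if $s$ is periodic under $T$.
\end{lemma}

\startproof
The label of $v_1$ in the color of the incoming edge is $\alpha s$. So its label in the color of the outgoing edge is $\beta\alpha s=Ts$. Induction in both directions gives the first statement. The second follows because each number labels at most two vertices.
\stopproof

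\subsection{The Wall Lemma}

Let $\res{x}$ be the representative of $x$ mod $P$ in $(-P/2,P/2]$, and let $\|x\|=|\res{x}|$. Note that $\|1\|=A$. The numbers $\|1\|,\|2\|,\|3\|,\dots$ are distinct and lie in $(0,P/2)$.

The {\it wall\/} $W_j$ is the vertical line between columns $j$ and $j+1$. A {\it door\/} of $W_j$ is an edge of $\Gamma_\theta$ that crosses $W_j$ and is not part of a doubled edge.

\begin{lemma}[Wall]
Let $h\geq1$ and $w=j+\theta$.
\begin{enumerate}
\item If $\|w\|>\|\ell\|$ for $\ell=1,\dots,h$, then $W_j$ has no door in rows $0,\dots,h-1$.
\item If $\|w\|<\|\ell\|$ for $\ell=1,\dots,h$, then $W_j$ has exactly one door in these rows. It lies in row $0$ and has labels $\|w\|$ and $\|w\|+1$. It is red if $\res{w}>0$ and blue if $\res{w}<0$.
\end{enumerate}
\end{lemma}

\startproof
For $s\in B_k$, we have $\alpha s=s+1\in B_k$ exactly when $s<kP+A$ and $\lfloor s\rfloor$ is even. So define
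$$E_k=\{\,s-k\ :\ kP<s<kP+A,\ \ \lfloor s\rfloor\mbox{ even}\,\}\subset\R/P\Z.$$
We have ${\rm red}(j,k)=[k+w]_k$ and ${\rm blue}(j+1,k)=[k-w]_k$. Hence a red edge crosses $W_j$ in row $k$ if and only if $w\in E_k$, and a blue edge does so if and only if $-w\in E_k$. There is a door precisely when $E_k$ contains just one of $w$ and $-w$.

A boundary point of $E_k$ comes from $s=kP$, from $s=kP+A$, or from an integer $s$ strictly between these. So it is congruent to $-k$, to $-k-1$, or to an integer in $(kA,(k+1)A)$. For $k<h$, it is therefore represented by an integer $\ell$ with $|\ell|\leq h$, and $\ell\neq0$ unless $k=0$.

In Case 1, the arc from $w$ to $-w$ through $P/2$ misses all these boundary points, so there is no door. In Case 2, the arc from $w$ to $-w$ through $0$ misses them for $1\leq k<h$, so there is no door in these rows. Finally, $E_0=(0,A)$ and $\|w\|<A$. So $E_0$ contains $\|w\|$ but not $-\|w\|$. This gives the door in row $0$.
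\stopproof

\section{The Room Lemma}

\subsection{The Main Result}

A {\it room\/} is a set of vertices of the form $Q=\{1,\dots,N\}\times\{0,\dots,h-1\}$.

\begin{lemma}[Room]
There is a sequence of rooms, with $N\to\infty$, $h\to\infty$, and $\|N\|\to0$, each having the following property. There are a sign $\sigma=\pm1$ and an embedded colored path $\gamma$ from $(0,0)$ to $(N+1,0)$ such that, for $\theta=\sigma t$ and all sufficiently small generic $t>0$:
\begin{enumerate}
\item $\gamma$ is contained in $\Gamma_\theta$, and its interior vertices lie in $Q$.
\item The first edge of $\gamma$ has $t$ as a label. It is red if $\sigma=1$ and blue if $\sigma=-1$. The last edge has $\|N+\theta\|$ as a label.
\item Every vertex of $Q$ that lies on an infinite component of $\Gamma_\theta$ lies on $\gamma$.
\end{enumerate}
\end{lemma}

\noindent
{\bf Example:} Let $A=\sqrt2-1$, $N=h=3$, and $\theta=-t$ with $t$ small. Then $\gamma$ has the vertices
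$$(0,0),\ (1,0),\ (1,1),\ (1,2),\ (2,2),\ (3,2),\ (3,1),\ (3,0),\ (4,0),$$
and it carries the label $t$ to the label $3-2\sqrt2-t$. The two remaining vertices of $Q$ form a doubled edge.

\subsection{Records}

Call a positive integer $M$ a {\it record\/} if no integer $\ell$ with $0<\ell<M$ has $\res{\ell}$ strictly between $0$ and $\res{M}$. We need two facts of a kind familiar from continued fractions.

\begin{lemma}\label{even}
There are even records $M$ with $\|M\|$ arbitrarily small.
\end{lemma}

\startproof
For large $n$, choose $a,b\in\{1,\dots,n\}$ with $\res{a}>0>\res{b}$ and with both residues as close to $0$ as possible. Then $a$ and $b$ are records. We claim that $a+b$ is a record too.

We have $\res{a+b}=\res{a}+\res{b}$. By symmetry, suppose that this number is positive. If $0<\ell<a+b$ and $0<\res{\ell}<\res{a+b}$, then $\ell>n\geq b$ by the choice of $a$. But then $0<\ell-b<a$ and $0<\res{\ell-b}<\res{a}$, a contradiction.

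One of the records $a$, $b$, $a+b$ is even, and all three residues tend to $0$ as $n\to\infty$.
\stopproof

\begin{lemma}\label{gap}
Let $M$ be a record, and let $N\in\{1,\dots,M\}$ minimize $\|N\|$.
\begin{enumerate}
\item If $N<M$, then $\res{N}$ and $\res{M}$ have opposite signs.
\item No integer $\ell$ with $-N<\ell<M+N$ has $\res{\ell}$ strictly between $0$ and $\res{M}$.
\end{enumerate}
\end{lemma}

\startproof
Statement 1 holds because $M$ is a record. For Statement 2, suppose by symmetry that $\res{M}>0$. The set of integers $\ell$ with $0<\res{\ell}<\res{M}$ misses $[0,M]$ and is invariant under $\ell\mapsto M-\ell$. So it suffices to rule out $-N<\ell<0$. For such an $\ell$, the choice of $N$ gives $\|N\|<\res{\ell}<\res{M}$. Hence $N<M$, and $\res{N}<0$ by Statement 1. But then $0<N+\ell<M$ and $0<\res{N+\ell}<\res{M}$, a contradiction.
\stopproof

\subsection{Proof of the Room Lemma}

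Take an even record $M$ with $\|M\|$ small, and let $N$ be as in Lemma \ref{gap}. Define the integer $h$ by
$$M=hP+\res{M},$$
and let $\sigma$ be the sign of $\res{M}$. As $\|M\|\to0$ we have $\|N\|\to0$ and $M,N,h\to\infty$. Since $P>1$, we may assume that $1\leq h<M$.

Let $\theta=\sigma t$ with $t>0$ small and generic. Each of the finitely many labels in $Q$ has the form $g\pm t$, with $g$ independent of $t$. The integer part of such a label, and the block containing its image under $\alpha$, do not change once $t$ is small enough. So the colored edges that meet $Q$ do not depend on $t$. We now find the edges that leave $Q$.

\medskip
\noindent
{\bf The Two Sides:} Statement 2 of the Wall Lemma applies to $W_0$ because $t$ is small. It also applies to $W_N$. Indeed, if $1\leq\ell\leq h$ and $\ell\neq N$, then $\|N\|<\|\ell\|$, and so $\|N+\theta\|<\|\ell\|$. If $\ell=N\leq h$, then $N<M$, and Lemma \ref{gap} gives $\|N+\theta\|=\|N\|-t<\|\ell\|$. Thus each side of $Q$ has exactly one door, and this door is in row $0$.

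\medskip
\noindent
{\bf The Ceiling:} Suppose that an edge joins $(j,h-1)$ to $(j,h)$, with $1\leq j\leq N$. Its labels lie on opposite sides of $hP$. They lie on the same side of $M$, because $M$ is even and so $\alpha$ preserves $(0,M)$. Hence one label lies between $hP$ and $M$. The residue of this label lies in the open interval $I$ with endpoints $0$ and $\res{M}$. Mod $P$, the label equals
\begin{align*}
\ell+\theta,&\quad\ell\in\{h+j-1,\ h+j\}\subset(0,M+N),&&\mbox{if the edge is red;}\\
\ell-\theta,&\quad\ell\in\{h-j,\ h-j+1\}\subset(-N,M),&&\mbox{if the edge is blue.}
\end{align*}
If $\ell\neq0,M$, then $\res{\ell}$ lies outside the closure of $I$ by Lemma \ref{gap}, and so does $\res{\ell\pm\theta}$ for small $t$. The only cases left are $M+\theta$ and $0-\theta$. Both lie outside $I$ mod $P$, because $\theta$ has the sign of $\res{M}$. So no edge crosses the ceiling.

\medskip
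\noindent
{\bf The Path:} Apart from doubled edges, which are whole components, the two doors are the only edges that leave $Q$. The component that enters $Q$ by the left door must leave again, so it leaves by the right door. Let $\gamma$ be this part of the component. The Wall Lemma describes its first and last edges. If a vertex of $Q$ lies on an infinite component, follow that component until it first leaves $Q$. It leaves by a door, so the vertex lies on $\gamma$. This proves the Room Lemma.

\subsection{Small Translations}

\begin{corollary}\label{translate}
There are arbitrarily small positive $c\in G$ with the following property. For some $n\in\Z$ and some $\delta>0$, we have $T^nt=t+c$ for all generic $t\in(0,\delta)$.
\end{corollary}

\startproof
Apply the Tracking Lemma to $\gamma$. We get a word $g$ in $\alpha$ and $\beta$, and a sign $\varepsilon$, such that
$$g(t)=\|N+\sigma t\|=\|N\|+\varepsilon t$$
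for all small generic $t>0$. Pass to a subsequence of rooms along which $\varepsilon$ and the parity of the length of $g$ are constant. Take two of these words, $g_i(t)=a_i+\varepsilon t$ for $i=1,2$. Choose $a_2<a_1$ so small that the formula for $g_1$ holds near $a_2$. Then
$$g_1g_2(t)=t+c,\qquad c=a_1+\varepsilon a_2\in G\cap(0,2a_1),$$
for all small generic $t>0$. The word $g_1g_2$ has even length, so it is a power of $T$.
\stopproof

\section{Proofs of the Basic Results}

\subsection{Proof of the Dichotomy Theorem}

Suppose that a special orbit is not periodic, and that one of its halves stays in the region $\{|x|+|y|<D\}$. The points of the orbit are distinct. Any finite piece of an orbit survives a small horizontal perturbation. So, for every $n$, some generic orbit has $n$ distinct consecutive points in the region. We get a contradiction by bounding $n$.

Choose $h$ with $hP>D+4$. The conditions $\|w\|>\|\ell\|$ for $\ell=1,\dots,h$ define a nonempty open arc of $\R/P\Z$. Rotation by $1$ on this circle is minimal. Hence there is an integer $J\geq2$ such that, for every $\theta$, any $J$ consecutive terms of the sequence $\{j+\theta\}$ include a point of this arc. By the Wall Lemma, one of any $J$ consecutive walls has no door in rows $0,\dots,h-1$. Therefore a connected subgraph of $\Gamma_\theta$ that stays in these rows has at most $Jh$ vertices.

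By the Return Lemma, our $n$ points are covered by the passages of consecutive iterates $s,Ts,\dots,T^is$, all less than $D+4$. By the Tracking Lemma, these iterates are labels on a connected subgraph of some $\Gamma_\theta$ in rows $0,\dots,h-1$. So they take at most $2Jh$ values. Each of their passages has at most $12(D+5)$ points. Hence $n\leq24Jh(D+5)$, which is the desired bound.

\subsection{Proof of the Erratic Orbits Theorem}\label{erratic}

Choose triples $(c_i,n_i,\delta_i)$ from Corollary \ref{translate}, for $i=1,2,3,\dots$, with
$$c_1<\tfrac12,\qquad c_{i+1}<\tfrac13\min(c_i,\delta_i).$$
The integers $n_i$ are distinct, because $n_i$ determines $c_i$. After passing to a subsequence, we may assume that they all have the same sign and that
\begin{equation}\label{growth}
|n_i|>|n_1|+\dots+|n_{i-1}|.
\end{equation}
We have $\sum_{l>i}c_l<\min(c_i,\delta_i)$. So the sums
$$s=\sum_{l=1}^\infty\omega_lc_l,\qquad\omega_l\in\{0,1\},$$
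form a Cantor set in $[0,1)$. Discard the countably many $s$ that are not generic or that have an eventually constant sequence of digits. As $s$ ranges over what is left, the points $z(s)=(-2s,1)$ form a trimmed Cantor set. We show that each of them has an erratic orbit.

Put
$$s_i=\sum_{l>i}\omega_lc_l,\qquad m_i=\sum_{l\leq i}\omega_ln_l.$$
For $i\geq1$, the number $s_i$ is generic and lies in $(0,\delta_i)$. Hence $T^{\omega_in_i}s_i=s_{i-1}$. Since $s_0=s$, we get
$$T^{-m_i}s=s_i,\qquad T^{\,n_i-m_i}s=s_i+c_i.$$
Let $i\to\infty$ through the indices with $\omega_i=0$. By (\ref{growth}), the exponents $-m_i$ and $n_i-m_i$ eventually have fixed and opposite signs. Both right-hand sides are positive and tend to $0$. So both halves of the $T$-orbit of $s$ accumulate at $0$.

By the Return Lemma, both halves of the orbit of $z(s)$ accumulate at the kite vertex $(0,1)$. In particular, this orbit is not periodic. By the Dichotomy Theorem, both halves are unbounded. The orbit is erratic.

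\subsection{Proof of the Density Theorem}\label{density}

Even powers of $\psi$ are locally translations, so the set of periodic points is open. Every generic point has a neighborhood in $\R\times\Z_{\rm odd}$ that some power of $\psi$ maps isometrically onto a neighborhood of a point $z(s)$. So it suffices to show that each open interval $U\subset B_k$ contains a generic periodic point of $T$. Suppose that some $U$ does not.

First we move the problem to a neighborhood of $0$. Choose $i\geq1$ with $[k+i]_k\in U$, and take a room from the Room Lemma that contains $(i,k)$. For small $t$, the red label of $(i,k)$ lies in $U$. So the component of $(i,k)$ is infinite, and it contains $\gamma$. Since $t$ is a label on $\gamma$, it is not periodic. Thus there is some $\delta\in(0,A)$ such that no generic point of $(0,\delta)$ is periodic.

The positive odd integers are dense mod $P$. So any sufficiently wide room from the Room Lemma admits an odd $j$ with
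$$0<j<N,\qquad 0<\sigma\res{j}<\delta.$$
Take $t$ small, and apply the Wall Lemma to $W_j$ with $h=1$. We get an edge that joins $(j,0)$ to $(j+1,0)$, has the same color as the first edge of $\gamma$, and has a label in $(0,\delta)$. Its component is infinite, so this edge belongs to $\gamma$.

Along $\gamma$ the colors alternate, and so does the parity of the sum of the coordinates. Hence $\gamma$ traverses every edge of its initial color from an even vertex to an odd one. In particular, it steps from $(j+1,0)$ to $(j,0)$. Deleting this step leaves two disjoint arcs in the closed upper half-plane. One joins $(0,0)$ to $(j+1,0)$, and the other joins $(j,0)$ to $(N+1,0)$. Their endpoints alternate along the boundary line. This contradicts the Jordan Curve Theorem, and completes the proof.

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

[{\bf DF}] D. Dolgopyat and B. Fayad, {\it Unbounded orbits for semicircular outer billiard}, Ann. Henri Poincar\'e {\bf 10} (2009) 357--375.

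[{\bf GS}] E. Gutkin and N. Simanyi, {\it Dual polygonal billiards and necklace dynamics}, Comm. Math. Phys. {\bf 143} (1992) 431--449.

[{\bf Ke}] R. Kenyon, {\it Conformal invariance of loops in the double-dimer model}, Comm. Math. Phys. {\bf 326} (2014) 477--497.

[{\bf Ko}] R. Kolodziej, {\it The antibilliard outside a polygon}, Bull. Polish Acad. Sci. Math. {\bf 37} (1989) 163--168.

[{\bf M}] J. Moser, {\it Stable and Random Motions in Dynamical Systems}, Annals of Math. Studies {\bf 77}, Princeton University Press (1973).

[{\bf N}] B. H. Neumann, {\it Sharing ham and eggs}, Iota, Manchester University (1959).

[{\bf S1}] R. E. Schwartz, {\it Unbounded orbits for outer billiards I}, J. Mod. Dyn. {\bf 1} (2007) 371--424.

[{\bf S2}] R. E. Schwartz, {\it Outer Billiards on Kites}, arXiv:0709.1229; Annals of Math. Studies {\bf 171}, Princeton University Press (2009). Our citations follow the arXiv numbering.

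[{\bf S3}] R. E. Schwartz, {\it Unbounded orbits for the plaid model}, arXiv:1507.03284 (2015).

[{\bf S4}] R. E. Schwartz, {\it The plaid model and outer billiards on kites}, arXiv:1511.09091 (2015).

[{\bf S5}] R. E. Schwartz, {\it The Plaid Model}, Annals of Math. Studies {\bf 198}, Princeton University Press (2019).

[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a class of discontinuous dual billiards}, Comm. Math. Phys. {\bf 110} (1987) 625--640.

\endgroup

\end{document}
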